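\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,lmodern}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Euler-genus distributions of large graphs are unimodal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The interpolation theorems of Duke and Stahl say that the embedding distributions of a graph have no gaps. In 1989, Gross, Robbins and Tucker conjectured that genus distributions are log-concave. Mohar disproved this, noted that log-concavity also fails on nonorientable surfaces, and conjectured that genus distributions are nevertheless unimodal.

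In this paper, we prove that the crosscap-number distribution and the Euler-genus distribution of every connected graph with sufficiently large Betti number are unimodal. Thus there are at most finitely many exceptions of minimum degree at least three. We also prove that both distributions are asymptotically normal, with a local limit theorem, along every sequence of graphs whose Betti numbers tend to infinity. No further assumption on the graphs is needed. The proof represents faces as subcubes of a discrete cube and uses entropy estimates that do not depend on the dimension.
\end{abstract}

\section{Introduction}

A basic aim of topological graph theory is to describe all the embeddings of a given graph. In this paper, graphs are finite and connected, and may have loops and multiple edges. Surfaces are closed and embeddings are cellular. The \emph{Euler-genus} of the sphere with $g$ handles is $2g$, and that of the sphere with $g$ crosscaps is $g$. The \emph{Betti number} of a graph $G$ is $\beta=|E(G)|-|V(G)|+1$. An embedding with $f$ faces has Euler-genus $\beta+1-f$.

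Duke \cite{Duke} showed that the genera of the orientable embeddings of a graph form an interval, and Stahl \cite{Stahl} did the same for nonorientable embeddings. In a \emph{signed graph}, each edge is positive or negative, and an embedding must reverse orientation along exactly those cycles that have an odd number of negative edges. Here gaps can occur \cite{Siran}. Recently, Chen and Yang \cite{CY} proved that there are no gaps among the Euler-genera of a given parity. They then turned to the \emph{numbers} of embeddings, and conjectured that these form a unimodal sequence in each parity class. A sequence is \emph{unimodal} if it is nondecreasing up to some index and nonincreasing from there on.

We count embeddings in the standard way \cite{CG,ZPC}. Fix a spanning tree of $G$. An embedding is given by a rotation system together with a choice of signs that is positive on the tree. It is orientable exactly when all signs are positive. Let $\varepsilon_k(G)$ be the number of embeddings of Euler-genus $k$, and let $\tilde\gamma_k(G)$ be the number of nonorientable ones among them. The sequences $(\varepsilon_k(G))$ and $(\tilde\gamma_k(G))$ are the \emph{Euler-genus distribution} and the \emph{crosscap-number distribution} of $G$. The first is the sum of the distributions of the $2^\beta$ switching classes of signed graphs on $G$. Counting orientable embeddings by genus gives the \emph{genus distribution}.

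Gross, Robbins and Tucker \cite{GRT} conjectured that every genus distribution is log-concave. Mohar \cite{Mohar} constructed arbitrarily large $4$-connected counterexamples, and noted that the analogous result holds for nonorientable surfaces. He proposed the following replacement.

\begin{conjecture}[\cite{Mohar}]\label{c:uni}
Every graph has a unimodal genus distribution.
\end{conjecture}

A companion problem, studied by Zhang, Peng and Chen \cite{ZPC} for all three distributions, is to decide when they are asymptotically normal. Earlier positive results on these two problems concern structured families. Examples are bouquets \cite{GRT}, wheels \cite{CYw}, linear and ring-like families \cite{ZPC}, and increasing sequences of graphs of bounded maximum genus \cite{CFGZ}.

We prove the nonorientable and Euler-genus versions of Conjecture~\ref{c:uni} for all large graphs.

\begin{theorem}\label{t:main}
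There is an absolute constant $\beta_0$ such that the Euler-genus distribution and the crosscap-number distribution of every graph with $\beta\ge\beta_0$ are unimodal.
\end{theorem}

A graph of minimum degree at least three has at most $3\beta-3$ edges, so only finitely many such graphs are left out.

We deduce Theorem~\ref{t:main} from two theorems, one for the center of the distribution and one for its tails. Let $F$ be the number of faces of a uniformly random embedding of $G$, and put
\[
\mu=\E F,\qquad \sigma^2=\Var F,\qquad x_k=\frac{k-(\beta+1-\mu)}{\sigma}.
\]
Let $(a_k)_{k\in\mathbb Z}$ be either $(\varepsilon_k(G))$ or $(\tilde\gamma_k(G))$, normalized to have sum $1$. Write $\Delta a_k=a_{k+1}-a_k$ and $\varphi(x)=(2\pi)^{-1/2}e^{-x^2/2}$. The first theorem settles the normality problem for both distributions.

\begin{theorem}\label{t:center}
There is an absolute constant $C$ such that $(\mu-1)/2\le\sigma^2\le C\mu$ for every graph. Along every sequence of graphs with $\beta\to\infty$, we have $\sigma\to\infty$ and
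\[
\sup_k\bigl|\sigma^{d+1}\Delta^da_k-\varphi^{(d)}(x_k)\bigr|\longrightarrow0
\qquad(d=0,1,2).
\]
\end{theorem}

\begin{theorem}\label{t:tails}
There is an absolute constant $C_1\ge1$ such that, for every graph with sufficiently large $\beta$, we have $\Delta a_k\ge0$ when $x_k\le-C_1$, and $\Delta a_k\le0$ when $x_k\ge C_1$.
\end{theorem}

Indeed, for large $\beta$, Theorem~\ref{t:center} gives $\Delta a_k>0$ for $-C_1\le x_k\le-1/2$, $\Delta a_k<0$ for $1/2\le x_k\le C_1$, and $\Delta^2a_k<0$ for $|x_k|\le3/4$. Together with Theorem~\ref{t:tails}, this shows that $\Delta a_k$ changes sign only once, which is Theorem~\ref{t:main}.

The main difficulty is that $\sigma^2$ can be far smaller than the number of edges, while unimodality involves even the rarest values of $F$. We therefore need estimates in which the size of the graph does not appear. Two of our ideas are borrowed from percolation. One is to sum the random variables seen by a cluster, as Aizenman, Kesten and Newman \cite{AKN} do. The other is to reveal a random set of clusters, as Bollob\'as, Grimmett and Janson \cite{BGJ} do. Here faces play the role of clusters.

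Section~\ref{s:pre} contains the combinatorial and entropy lemmas. Theorem~\ref{t:center} is proved in Section~\ref{s:center}, and Theorem~\ref{t:tails} in Section~\ref{s:tails}. Section~\ref{s:con} discusses signed graphs and the orientable case, which we do not settle.

\section{Preliminaries}\label{s:pre}

In this section, we first describe embeddings by matchings and show that $F-1$ is a mixture of binomial variables. Next we count embeddings with few faces. We then introduce subcube systems and prove the entropy estimates.

Throughout, $C$ and $c$ denote positive absolute constants whose values may change from line to line.

\subsection{Embeddings as matchings}

We use the description of faces by alternating matchings; compare \cite[Section~2]{CY}. Each half-edge is regarded as a pair of \emph{flags}. Each edge has two \emph{sides}, which match the flags of one of its half-edges to those of the other in a fixed way. A \emph{state} at a vertex $v$ is a perfect matching of the flags at $v$ that forms a single cycle together with the half-edges at $v$. Its pairs are called \emph{corners}. A \emph{configuration} is a choice of a state at every vertex. Its faces are the cycles formed by the sides and the corners. The \emph{length} of a face, or of a path in a face, is its number of sides.

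Let $B_v$ be the group of permutations of the flags at $v$ that map half-edges to half-edges. It acts transitively on the states at $v$. A uniform state arises from a uniform rotation and independent fair twists of the half-edges. These twists give independent fair signs on the edges, and switching makes the spanning tree positive. Hence the number of faces of a uniform configuration has the same law as $F$.

\begin{lemma}\label{l:cubic}
If $\beta\ge2$, the law of $F$ is a convex combination of the corresponding laws for cubic graphs with the same Betti number.
\end{lemma}

\begin{proof}
Deleting a vertex of degree one or suppressing a vertex of degree two does not change the law. So assume that all degrees are at least three. Replace each vertex $v$ of degree $d\ge4$ by a path of $d-2$ cubic vertices. Attach the old half-edges to the path in a uniformly random order, with independent fair twists. A uniform configuration of the new graph induces a state at $v$, obtained by following the faces around the path. These states are independent, and the law of the state at $v$ is invariant under $B_v$, hence uniform. The number of faces is the same in the two graphs.
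\end{proof}

\subsection{Binomial classes}

Put $Z=F-1$. We use Mohar's overlap matrix theorem \cite{Mohar89}. It says that for each rotation system there is a symmetric $\beta\times\beta$ matrix $A$ over $\mathbb F_2$, with zero diagonal, such that the embedding whose negative cotree edges have indicator vector $t$ has Euler-genus $\operatorname{rank}(A+\operatorname{diag}t)$. Thus $Z$ is the nullity of this matrix. The next proof is a pivoting argument of the kind used for interlace polynomials \cite{ABS}.

\begin{lemma}\label{l:bin}
The embeddings of $G$ can be partitioned into classes with the following property. Each class has an \emph{order} $\nu\ge0$ and contains exactly $\binom\nu z$ embeddings with $Z=z$, for every $z$. An orientable embedding in the class has $Z=\nu$.
\end{lemma}

\begin{proof}
Consider all symmetric matrices $M$ over $\mathbb F_2$ with given off-diagonal entries. We partition them by induction on their size, reading $Z$ as the nullity and ``orientable'' as having zero diagonal. The empty matrix forms a class of order $0$.

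Suppose that the first row has no off-diagonal $1$. Take the classes for the matrix with its first row and column deleted, and allow both values of $M_{11}$. This raises each order by one.

Otherwise we may assume that $M_{12}=1$. Treat separately the three cases $M_{11}=1$, $(M_{11},M_{22})=(0,0)$ and $(M_{11},M_{22})=(0,1)$. In each case the specified leading block, of size one or two, is nonsingular. Its Schur complement has the same nullity as $M$ and has fixed off-diagonal entries. Its diagonal is the remaining diagonal of $M$ plus a fixed vector, which is zero in the second case. The induction hypothesis applies, and the lemma follows.
\end{proof}

\begin{example}
Let $G$ consist of two vertices joined by three edges. Then $(\varepsilon_0,\varepsilon_1,\varepsilon_2)=(2,6,8)$. The generating function of $Z$ is
\[
8+6x+2x^2=2(1+x)^2+2(1+x)+4.
\]
There are two classes of order $2$, two of order $1$ and four of order $0$.
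\end{example}

From now on, $\nu$ is the order of the class of a random embedding. Given $\nu$, the variable $Z$ is binomial with parameters $\nu$ and $1/2$.

\subsection{Embeddings with few faces}

\begin{lemma}\label{l:few}
Let $f\ge1$ be an integer and let $K\ge1$. If $\beta$ is large enough in terms of $f$ and $K$, then
\[
\PP(F\le f+1)\ge K\,\PP(F\le f).
\]
In particular, $\mu\to\infty$ as $\beta\to\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:cubic}, we may assume that $G$ is cubic, with $m=3\beta-3$ edges. Let $\Omega_f$ be the set of configurations with at most $f$ faces. Suppose that $|\Omega_{f+1}|<K|\Omega_f|$.

A vertex $v$ has eight states, namely the perfect matchings of its six flags with no corner inside a half-edge. Deleting the corners at $v$ leaves three paths ending at flags of $v$. We call them the \emph{arcs} at $v$. An arc is \emph{open} if its ends lie in different half-edges. Let $s_\ell(\omega)$ be the number of arcs of length at most $\ell$ in the configuration $\omega$.

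Let $x,y$ be flags at $v$ in different half-edges. Exactly two states contain the corner $xy$. Once this corner is added to the arcs, the other four flags are the ends of two paths. At least one of the two states unites these paths into one face. We call the change to such a state \emph{joining} $x$ and $y$. Afterwards, two faces pass through $v$ if $x$ and $y$ were the ends of an arc, and one face otherwise. In particular, joining adds at most one face.

\medskip
\noindent\textbf{Claim 1.} With $\ell$ running over $1,2,4,\dots$, we have
\[
\sum_{\omega\in\Omega_f}\sum_\ell\frac{s_\ell(\omega)}{\ell}\le52(f+1)|\Omega_{f+1}|.
\]

\noindent\emph{Proof of the claim.}
An arc $\alpha$ at $v$ that is not open begins and ends with the two sides of an edge $vw$, where $w\ne v$. Let $h$ be the half-edge of this edge at $w$. The arc $\alpha$ contains two or three corners at $w$, and therefore one or two arcs at $w$. We call these its \emph{children}. Their ends avoid $h$. If there is only one child, it is open, since its ends are matched to the two flags of $h$.

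A parent is determined by $h$, so an open arc has at most one parent. If a non-open arc at $w$ has two parents, then these together contain all three arcs and all three corners at $w$, and so they cover their face.

It follows that the arcs of length at most $\ell$ on faces longer than $2\ell$ form a forest, whose leaves are the open arcs. The nodes with one child are at most as numerous as the leaves, and so are the nodes with two children. Thus at least a third of these arcs are open. A face of length $\lambda$ carries $\lambda$ arcs, and $\sum_{\ell\ge\lambda/2}\lambda/\ell\le4$. Writing $|\alpha|$ for the length of $\alpha$, we get
\[
\sum_\ell\frac{s_\ell(\omega)}\ell\le6\sum_{\alpha\text{ open}}\frac1{|\alpha|}+4f .
\]

Joining the ends of an open arc $\alpha$ gives a configuration in $\Omega_{f+1}$ with a marked corner on a face of length $|\alpha|$. This configuration, the corner and the old state determine $(\omega,\alpha)$. So the sum of $1/|\alpha|$ over all these pairs is at most $8(f+1)|\Omega_{f+1}|$. The claim follows. \qed

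\medskip
\noindent\textbf{Claim 2.} Let $\delta=1/(400K)$. If $\ell$ is an integer with $10\sqrt m\le\ell\le\delta m/(4f)$, then
\[
\sum_{\omega\in\Omega_f}s_{2\ell}(\omega)\ge c\,\delta\ell\,|\Omega_f|.
\]

\noindent\emph{Proof of the claim.}
We may assume that the sum is at most $m|\Omega_f|/50$. Call a vertex \emph{mixed} if at least two faces pass through it. Call $v$ \emph{bad} for $\omega\in\Omega_f$ if
\begin{enumerate}[label=(\roman*)]
\item $v$ has an arc of length at most $2\ell$, or
\item some change of the state at $v$ gives a configuration with $f+1$ faces and fewer than $\delta m$ mixed vertices.
\end{enumerate}
In (ii), $v$ is mixed after the change. So (ii) holds for at most $8\delta m|\Omega_{f+1}|\le m|\Omega_f|/50$ pairs $(\omega,v)$. Hence at least half of the configurations in $\Omega_f$ have at most $2m/25$ bad vertices. Fix such a configuration $\omega$. At least $m/2$ edges have no bad end, and we call these edges \emph{good}. No loop is good.

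Cut the faces at corners into at most $2m/\ell+f\le3m/\ell$ disjoint paths of length at most $\ell$. By (i), the two sides of a good edge lie on different paths. By the Cauchy--Schwarz inequality, at least
\[
\frac{(m/2)^2}{(3m/\ell)^2}-m\ge\frac{\ell^2}{72}
\]
ordered pairs $(e,e')$ of distinct good edges have their sides on the same two paths. For each such pair there are disjoint paths $A$ and $B$ of length at most $\ell$, each beginning with a side of $e$ and ending with a side of $e'$.

Let $v$ be the end of $e$ that carries the first corner of $A$, and let $A'$ be the part of $A$ after this corner. If the first corner of $B$ is also at $v$, define $B'$ in the same way. Otherwise put $B'=B$. In both cases, $A'$ and $B'$ start at flags $x$ and $y$ of $v$ in different half-edges. By (i), they contain no other flag of $v$.

Join $x$ and $y$, obtaining $\omega'$. Let $v'\ne v$ be an end of $e'$. Both $A'$ and $B'$ contain a flag of $v'$. So in $\omega'$ the arc $\alpha$ at $v'$ through the corner $xy$ has length at most $2\ell$.

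If $\omega'\in\Omega_f$, send weight $1$ to the pair $(\omega',\alpha)$. Otherwise, since $v$ is not bad, $\omega'$ has at least $\delta m-2\ell\ge\delta m/2$ mixed vertices $w$ that $\alpha$ does not meet. For each such $w$, join two flags at $w$ that lie in different half-edges and on different arcs. This gives a configuration $\omega''\in\Omega_f$ that still has the arc $\alpha$. Send weight $2/(\delta m)$ to each pair $(\omega'',\alpha)$.

The total weight sent is at least $\ell^2|\Omega_f|/144$. Given $(\omega',\alpha)$, there are at most $2\ell$ choices for $v$, eight for its old state, and nine for $(e,e')$. Given $\omega''$, there are at most $8m$ choices for $w$ and its old state. So every pair receives weight at most $C\ell/\delta$. The claim follows. \qed

\medskip
Sum Claim 2, divided by $2\ell$, over the powers of two in its range. By Claim 1, the number of these powers is at most $C(f+1)K/\delta$. This is false for large $m$, which proves the inequality. It implies $\PP(F\le f)\le1/K$, and hence the last assertion.
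\end{proof}

\subsection{Subcube systems}

\begin{definition}
Consider a finite indexed family of subcubes of $\{-1,1\}^n$. For a member $\gamma$, let $V(\gamma)$ be the set of coordinates that it fixes. Let $\cF(\omega)$ be the set of members containing the point $\omega$, and put
\[
F(\omega)=|\cF(\omega)|,\qquad N_j(\omega)=|\{\gamma\in\cF(\omega):j\in V(\gamma)\}|.
\]
The family is a \emph{subcube system} if $F(\omega)\ge1$ and $N_j(\omega)\le4$ for all $\omega$ and $j$.
\end{definition}

For a subcube system, $\PP$ is the uniform measure and $\mu=\E F$. Fixing some of the coordinates gives a new subcube system, called a \emph{restriction}, in which $\cF(\omega)$ is unchanged. We shall often use the following fact:
\begin{equation}\label{e:basic}
\{\gamma\in\cF(\omega):j\notin V(\gamma)\},\ \text{and hence }F-N_j,\text{ does not depend on }\omega_j.
\end{equation}

\begin{lemma}\label{l:approx}
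For every graph, the law of the number of faces is a limit of the laws of $F$ for subcube systems with $F\le\beta+1$. The same is true for a signed graph with a uniformly random rotation system.
\end{lemma}

\begin{proof}
The group $B_v$ is generated by involutions that move at most four flags: twists of one half-edge and exchanges of two half-edges. Let $g_1,\dots,g_T$ run repeatedly through these generators. Take $T+1$ layers of copies of the flags at $v$, where layer $0$ consists of the flags themselves. Introduce a coordinate $\omega_{v,t}$ for $1\le t\le T$. Connect each $x$ in layer $t-1$ to $x$ in layer $t$ if $\omega_{v,t}=1$, and to $g_t(x)$ in layer $t$ otherwise. Place a fixed state on layer $T$.

Following the connections gives a state at $v$. It is the image of the fixed state under a random product in which each $g_t$ is present with probability $1/2$. One run through the generators gives positive probability to the identity and to every generator. So the product tends to the uniform law on $B_v$ as the number of runs grows.

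Do this at all vertices. The faces correspond to the cycles of the resulting network. Each possible cycle is present on a subcube, and we take these subcubes as the members. A cycle fixes $\omega_{v,t}$ only if it uses a connection between layers $t-1$ and $t$ at a flag moved by $g_t$. Hence $N_j\le4$.

For a signed graph, label the two flags of each half-edge by $+$ and $-$, and match them along each edge according to its sign. Let the fixed state match $+$ flags to $-$ flags, and use only the exchanges that preserve the labels.
\end{proof}

The dimension of these systems tends to infinity. This does no harm, because none of the estimates below involves it.

\subsection{Entropy estimates}

For a probability measure $Q$ on the cube, let $H(Q)=\E_Q\ln(Q(\omega)/\PP(\omega))$. We use the entropy inequality
\begin{equation}\label{e:ent}
\E_Qg\le H(Q)+\ln\E e^g .
\end{equation}
Write $\omega_{<j}=(\omega_1,\dots,\omega_{j-1})$. The chain rule for relative entropy gives
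\begin{equation}\label{e:chain}
H(Q)\le\E_Q\sum_j\bigl(\E_Q[\omega_j\mid\omega_{<j}]\bigr)^2 .
\end{equation}
A real sequence $\theta=(\theta_j)$ is \emph{predictable} if each $\theta_j$ is a function of $\omega_{<j}$. Put $|\theta|^2=\sum_j\theta_j^2$. For a set $r$ of members, let $[r]$ be their intersection and $V(r)=\bigcup_{\gamma\in r}V(\gamma)$, and put
\[
X_\theta(r)=\sum_{j\notin V(r)}\theta_j\omega_j .
\]

A \emph{marking} under $Q$ is any random pair $(\omega,R)$ in which $\omega$ has law $Q$ and $R\subseteq\cF(\omega)$. Consider the relative entropy of the law of $\omega$ given $R$, with respect to the uniform law on $[R]$. Its expectation $D$ is the \emph{cost} of the marking. If $R$ keeps each member of $\cF(\omega)$ independently with probability $\rho$, we call it a \emph{$\rho$-sample}.

\begin{lemma}\label{l:mart}
For every marking under $Q$ and every predictable $\theta$,
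\[
\E_Q|X_\theta(R)|\le\bigl(2(D+1)\,\E_Q|\theta|^2\bigr)^{1/2}.
\]
This remains true if $\theta$ also depends on $R$ and on a random variable independent of $(\omega,R)$.
\end{lemma}

\begin{proof}
Fix $R=r$ and the extra variable. Under the uniform law on $[r]$, the coordinates outside $V(r)$ are independent fair signs. Since $\cosh x\le e^{x^2/2}$, the variable $\exp(s|X_\theta(r)|-s^2|\theta|^2/2)$ has mean at most $2$ under this law. Apply \eqref{e:ent} on $[r]$ and average. This gives
\[
s\,\E_Q|X_\theta(R)|\le\tfrac12s^2\,\E_Q|\theta|^2+D+\ln2 .
\]
Now optimize over $s>0$.
\end{proof}

The next lemma is the main tool of the paper.

\begin{lemma}\label{l:key}
The following hold for every subcube system and every probability measure $Q$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $0<t\le1$, every marking under $Q$ satisfies
\[
D\le C\bigl(H(Q)+(\E_Q|R|+1)\ln(2/t)+t\,\E_QF\bigr).
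\]
\item If $\theta$ is predictable and $|\psi(\omega,N)|\le1$ for all $\omega$ and $N\in\{0,\dots,4\}$, then
\[
\Bigl|\E_Q\sum_j\psi(\omega,N_j)\theta_j\omega_j\Bigr|
\le C\bigl((H(Q)+\E_QF)\,\E_Q|\theta|^2\bigr)^{1/2}.
\]
\item We have $\E e^{s(F-\mu)}\le e^{Cs^2\mu}$ for $|s|\le c$. In particular, $\Var F\le C\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\ge1$ be the least number such that $\E F\le-K\ln\E e^{-F}$ in the system and in all its restrictions. It is finite, since $F\ge1$. By \eqref{e:ent}, in each restriction and for each measure $Q$ on it,
\begin{equation}\label{e:K}
\E F\le K\bigl(H(Q)+\E_QF\bigr).
\end{equation}
We first prove the estimates with a loss of order $\ln K$, and then use them to bound $K$.

\medskip
\noindent\textbf{Step 1: the cost of a marking.}
For $[r]\ne\varnothing$, let $m(r)=\lceil2\E(F\mid[r])\rceil$. By Markov's inequality, $F\le m(r)$ on at least half of $[r]$. Also $\sum_{r\subseteq\cF(\omega)}t^{|r|}=(1+t)^{F(\omega)}$. Hence
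\[
\sum_rt^{|r|}e^{-2tm(r)}\PP([r])
\le2\sum_{m\ge1}e^{-2tm}\,\E\bigl[(1+t)^F\one_{F\le m}\bigr]\le\frac2t .
\]
Let $\pi$ be the law of $R$. The probability of a pair $(\omega,r)$ is at most $Q(\omega)$. Using this and then Jensen's inequality, we obtain
\[
D\le H(Q)+\E_Q\ln\frac{\PP([R])}{\pi(R)}
\le H(Q)+(\E_Q|R|+1)\ln\frac2t+2t\,\E_Qm(R).
\]
Applying \eqref{e:K} on each $[r]$ gives $\E_Qm(R)\le3K(D+\E_QF)$. Replace $t$ by $t/(12K)$ and move the term in $D$ to the left. Then
\begin{equation}\label{e:D}
D\le2H(Q)+2(\E_Q|R|+1)\ln(24K/t)+t\,\E_QF .
\end{equation}
Put $\lambda=\ln(24K)$. Taking $t=1$, we get $D+1\le C(H(Q)+\lambda\E_QF)$ for every marking.

\medskip
\noindent\textbf{Step 2: functions of $N_j$.}
By Vandermonde interpolation, we can write
\begin{equation}\label{e:van}
\psi(\omega,N)=\sum_{a=1}^5c_a(\omega)(a/10)^N\quad(0\le N\le4),
\qquad|c_a(\omega)|\le C\max|\psi| .
\end{equation}
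Let $R_a$ be a $(1-a/10)$-sample. Given $\omega$, the event $j\notin V(R_a)$ has probability $(a/10)^{N_j}$. So the expectation in (b) equals $\sum_a\E_Q[c_a(\omega)X_\theta(R_a)]$. By Lemma~\ref{l:mart},
\begin{equation}\label{e:b}
\Bigl|\E_Q\sum_j\psi(\omega,N_j)\theta_j\omega_j\Bigr|
\le C\bigl((H(Q)+\lambda\E_QF)\,\E_Q|\theta|^2\bigr)^{1/2}.
\end{equation}

\medskip
\noindent\textbf{Step 3: the bound on $K$.}
Let $\Lambda(s)=\ln\E e^{sF}$. For $|s|\le1$, let $Q$ have density $e^{sF-\Lambda(s)}$, and put $\theta_j=\E_Q[\omega_j\mid\omega_{<j}]$. By \eqref{e:basic}, $\E_Q[e^{-sN_j}\theta_j\omega_j]=0$. Therefore
\[
\E_Q|\theta|^2=\E_Q\sum_j\theta_j\omega_j=\E_Q\sum_j(1-e^{-sN_j})\theta_j\omega_j .
\]
By \eqref{e:chain} and \eqref{e:b}, there is an absolute constant $C_2\ge1$ with
\[
H(Q)\le\E_Q|\theta|^2\le C_2s^2\bigl(H(Q)+\lambda\E_QF\bigr).
\]
Put $\kappa=2C_2\lambda$. Then $H(Q)\le\kappa s^2\E_QF$ for $|s|\le1/\kappa$.

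We now follow Herbst's argument \cite{Ledoux}. Since $H(Q)=s\Lambda'-\Lambda$ and $\E_QF=\Lambda'$, we have $(\Lambda/s)'\le\kappa\Lambda'$. Integrating between $0$ and $s$ gives, for either sign of $s$,
\begin{equation}\label{e:herbst}
(1-\kappa s)\Lambda(s)\le s\mu\qquad(|s|\le1/\kappa).
\end{equation}
Thus $\Lambda(-1)\le\Lambda(-1/\kappa)\le-\mu/(2\kappa)$. The whole argument applies to every restriction, with the same $K$. By the minimality of $K$,
\[
K\le2\kappa=4C_2\ln(24K).
\]
So $K$, $\lambda$ and $\kappa$ are bounded by absolute constants. Now (a), (b) and (c) follow from \eqref{e:D}, \eqref{e:b} and \eqref{e:herbst}, respectively.
\end{proof}

\section{The proof of Theorem \ref{t:center}}\label{s:center}

In this section, we prove a central limit theorem for subcube systems, and then refine it by means of the binomial classes. The point $\omega$ is always uniform.

Let $R$ be a $\rho$-sample, and let $U_j$ be the indicator of $j\notin V(R)$. If $w$ is a function of $R$ and $\omega_{<j}$, then
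\begin{equation}\label{e:zero}
\E\bigl[w\,U_j(1-\rho)^{-N_j}\omega_j\bigr]=0 .
\end{equation}
Indeed, $\E[w\,U_j(1-\rho)^{-N_j}\mid\omega]$ is the mean of $w$ over $\rho$-samples of the set in \eqref{e:basic}, so it does not depend on $\omega_j$.

The first lemma says that a sparse sample predicts no bounded function of $\omega$ well.

\begin{lemma}\label{l:sparse}
Let $M\ge8$, and let $R$ be a $\rho$-sample with $\rho=M^{-2/5}$ in a subcube system with $\mu\le2M$. If $g$ is a real function of $\omega$ with $|g|\le1$, then
\[
\Var\bigl(\E[g\mid R]\bigr)\le CM^{-1/100}.
\]
\end{lemma}

\begin{proof}
Put $h=\E[g\mid R]-\E g$, $\bar h=\E[h\mid\omega]$ and $v=\E\bar h^2$. Then $|h|\le2$ and $\E h^2=\E[g\bar h]\le\sqrt v$. So it is enough to bound $v$.

Write $\bar h=\sum_j\theta_j\omega_j$ with $\theta$ predictable, so that $\E|\theta|^2=v$. By \eqref{e:zero},
\[
v=\E[h\bar h]=\E[hW]\le2\,\E|W|,
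\qquad\text{where }W=\sum_j\theta_j\omega_j\bigl(1-U_j(1-\rho)^{-N_j}\bigr).
\]
Fix $\omega$. For $S\subseteq\cF(\omega)$, let $c_S$ be $(-1)^{|S|}$ times the sum of $\theta_j\omega_j$ over the coordinates fixed by every member of $S$. Then $c_S=0$ for $|S|>4$. By inclusion--exclusion, for $A\subseteq\cF(\omega)$,
\[
X_\theta(A)=\sum_{S\subseteq A}c_S,
\qquad
W=-\sum_{S\ne\varnothing}c_S\prod_{\gamma\in S}\frac{\one_{\gamma\in R}-\rho}{1-\rho}.
\]
Given $\omega$, the products are orthogonal. With $W_d=(\sum_{|S|=d}c_S^2)^{1/2}$, it follows that
\begin{equation}\label{e:W}
v\le C\sum_{d=1}^4\rho^{d/2}\,\E W_d .
\end{equation}

Let $k=\lceil M^{1/3}\rceil$. Let $Y$ be the maximum of $|X_\theta(A)|$ over the sets $A\subseteq\cF(\omega)$ with $|A|\le k$, and let $Y_*$ be the maximum over all $A\subseteq\cF(\omega)$. Each maximizing set defines a marking. Apply Lemmas~\ref{l:mart} and~\ref{l:key}(a), with $t=1/M$ for $Y$ and $t=1$ for $Y_*$. This gives
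\begin{equation}\label{e:Y}
\E Y\le C\bigl(vM^{1/3}\ln M\bigr)^{1/2},\qquad\E Y_*\le C(vM)^{1/2}.
\end{equation}

\noindent\textbf{Claim.} For every $\omega$,
\[
W_1\le CY+C(YY_*/k)^{1/2},\qquad W_2\le CY^{1/3}Y_*^{2/3},\qquad W_3,W_4\le CY_* .
\]

\noindent\emph{Proof of the claim.}
Put $T_d(x)=\sum_{|S|=d}c_S\prod_{\gamma\in S}x_\gamma$. Keep each member of $A$ independently with probability $s$. The mean of $X_\theta$ on the resulting set is the polynomial $\sum_{d=0}^4s^dT_d(\one_A)$. Its coefficients are at most $C$ times its maximum modulus on $[0,1]$. Hence $|T_d(\one_A)|\le CY$ when $|A|\le k$, and $|T_d(\one_A)|\le CY_*$ always. By multilinearity, $|T_d|\le CY_*$ on $[0,1]^{\cF(\omega)}$.

For $d=1$, separate the positive and negative coefficients. The $k$ largest numbers $|c_S|$ have sum at most $CY$, and all of them have sum at most $CY_*$. Each of those outside the $k$ largest is at most $CY/k$. Thus $W_1^2\le CY^2+CYY_*/k$.

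For $d=2$, the bilinear form $T_2(x+y)-T_2(x)-T_2(y)$ is bounded by $CY_*$ when the entries of $x$ and $y$ lie in $[0,1]$, and hence when they lie in $[-1,1]$. Littlewood's inequality \cite{Litt} states that every real matrix satisfies
\[
\Bigl(\sum_{a,b}|c_{ab}|^{4/3}\Bigr)^{3/4}\le C\max_{|x_a|,|y_b|\le1}\Bigl|\sum_{a,b}c_{ab}x_ay_b\Bigr| .
\]
Since each $|c_S|$ with $|S|=2$ is at most $CY$, we get $W_2^2\le CY^{2/3}Y_*^{4/3}$.

For $d=3,4$, apply Parseval's identity to $T_d$ on $\{0,1\}^{\cF(\omega)}$. Its Fourier coefficients of degree $d$ are $\pm2^{-d}c_S$, so $W_d\le CY_*$. \qed

\medskip
By \eqref{e:W}, \eqref{e:Y}, the claim and H\"older's inequality,
\[
v\le C\sqrt{v\ln M}\,\bigl(\rho^{1/2}M^{1/6}+\rho M^{7/18}+\rho^{3/2}M^{1/2}\bigr)
\le C\sqrt v\,M^{-1/100}.
\]
The lemma follows.
\end{proof}

Write $\E_j=\E[\,\cdot\mid\omega_{<j}]$, and let $\chi_j$ be the indicator of $\E_jF\le2\mu$. For a sequence $(w_j)$ of random variables, define a seminorm by
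\[
\|w_j\|^2=\sum_j\E\bigl[\chi_j\,|\E_j(w_j\omega_j)|^2\bigr].
\]
For real $w_j$, the seminorm is the supremum of $\E\sum_j\theta_jw_j\omega_j$ over predictable $\theta$ such that $\E|\theta|^2\le1$ and $\theta_j=0$ whenever $\chi_j=0$. Thus Lemma~\ref{l:key}(b) gives
\begin{equation}\label{e:norm}
\|\psi(\omega,N_j)\|\le C\sqrt\mu\,\max|\psi| .
\end{equation}

\begin{lemma}\label{l:cov}
If $\mu\ge8$ and $g$ is a complex function of $\omega$ with $|g|\le1$, then
\[
\|(g-\E_jg)N_j\|\le C\mu^{1/2-1/200}.
\]
\end{lemma}

\begin{proof}
We may assume that $g$ is real. Let $R$ be a $\rho$-sample with $\rho=\mu^{-2/5}$. Put
\[
g_j=\E_jg,\qquad g_j'=\E[g\mid\omega_{<j},R],\qquad h_j=g_j'-g_j .
\]
We have $\E[U_j\mid\omega]=(1-\rho)^{N_j}=1-\rho N_j+\rho^2\psi(N_j)$, where $|\psi|\le C$. Therefore
\[
\rho\|(g-g_j)N_j\|\le\|g-g_j\|+\|(g-g_j')U_j\|+\rho^2\|(g-g_j)\psi(N_j)\|+\|h_jU_j\| .
\]
The square of the first term on the right is at most $\sum_j\E(g_{j+1}-g_j)^2\le1$. Since $U_j$ is a function of $R$, the square of the second is at most $\sum_j\E(g'_{j+1}-g'_j)^2\le1$. The third is at most $C\rho^2\sqrt\mu$, by \eqref{e:norm} and the predictability of $g_j$.

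For the last term, take $\theta$ as in the description of the seminorm. By \eqref{e:van}, we can write $1-(1-\rho)^{-N}=\sum_ac_a(a/10)^N$ with $|c_a|\le C\rho$. Let $R_a$ be the union of $R$ and a $(1-a/10)$-sample chosen independently of $R$ given $\omega$. By \eqref{e:zero},
\[
\E\sum_j\theta_jh_jU_j\omega_j
=\E\sum_j\theta_jh_jU_j\bigl(1-(1-\rho)^{-N_j}\bigr)\omega_j
=\sum_ac_a\,\E X_{\theta h}(R_a),
\]
where $\theta h=(\theta_jh_j)$. Given $(\omega,R_a)$, the set $R$ keeps the members of $R_a$ independently with a fixed probability. So $R$ can be generated from $R_a$ and an independent random variable, and Lemma~\ref{l:mart} applies to $\theta h$.

The marking $R_a$ has cost at most $C\mu$. Lemma~\ref{l:sparse}, applied with $M=\mu$ to the restriction given by $\omega_{<j}$, shows that $\E_jh_j^2\le C\mu^{-1/100}$ when $\chi_j=1$. Hence $\E|\theta h|^2\le C\mu^{-1/100}$, and so $\|h_jU_j\|\le C\rho\,\mu^{1/2-1/200}$. Adding the four bounds and dividing by $\rho$ proves the lemma.
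\end{proof}

\begin{lemma}\label{l:clt}
Suppose that $\mu\to\infty$ and $\Var F/\mu\to v$ along a sequence of subcube systems. Then $(F-\mu)/\sqrt\mu$ converges in law to the centered normal law of variance $v$.
\end{lemma}

\begin{proof}
Put $b_j=\E_j[F\omega_j]$ and $B=\sum_jb_j^2$. Then $F-\mu=\sum_jb_j\omega_j$ and $\E B=\Var F\le C\mu$. By \eqref{e:basic}, $b_j=\E_j[N_j\omega_j]$, so $|b_j|\le4$.

Fix a real $t$, and put $\tau=t/\sqrt\mu$, $g=e^{\ii\tau(F-\mu)}$ and $g_j=\E_jg$. Again by \eqref{e:basic},
\[
g_{j+1}-g_j=\omega_j\,\E_j\bigl[g(1-e^{-\ii\tau N_j})\omega_j\bigr].
\]
Write this as $\omega_j(\ii\tau g_jb_j+e_j)$, where $e_j$ depends only on $\omega_{<j}$. Since $1-e^{-\ii\tau N}=\ii\tau N+O(\tau^2)$, Lemma~\ref{l:cov} and \eqref{e:norm} give
\[
\eta:=\Bigl(\E\sum_j\chi_j|e_j|^2\Bigr)^{1/2}\le C|\tau|\mu^{1/2-1/200}+C\tau^2\sqrt\mu\longrightarrow0 .
\]

As in McLeish's proof of the martingale central limit theorem \cite{McL}, consider the products $\Pi_j=\prod_{l<j}(1+\ii\tau b_l\omega_l)$. They satisfy $|\Pi_j|\ge1$ and
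\[
\frac{g_{j+1}}{\Pi_{j+1}}-\frac{g_j}{\Pi_j}=\frac{e_j(\omega_j-\ii\tau b_j)}{\Pi_j(1+\tau^2b_j^2)} .
\]
Multiply by $\chi_j$ and sum over $j$. The terms containing $\omega_j$ are martingale differences, and their sum has $L^2$ norm at most $\eta$. The sum of the other terms has $L^1$ norm at most $|\tau|\eta(\E B)^{1/2}$. By Doob's inequality, all $\chi_j$ equal $1$ with probability at least $1-C/\mu$. Hence $g/\Pi_{n+1}-\E g\to0$ in probability.

Expanding the logarithms gives $g/\Pi_{n+1}=\exp(-\tau^2B/2+O(|\tau|^3B))$. Therefore
\[
\exp\Bigl(-\frac{t^2B}{2\mu}\Bigr)-\E e^{\ii t(F-\mu)/\sqrt\mu}\longrightarrow0\quad\text{in probability.}
\]
Every subsequence has a further subsequence along which $B/\mu$ converges in law. The second term above is not random, so the case $t=1$ shows that the limit is a constant $v'$. The characteristic function then tends to $e^{-v't^2/2}$ for every $t$. By Lemma~\ref{l:key}(c), the variables $(F-\mu)^2/\mu$ are uniformly integrable. Hence $v'=v$, and the lemma follows.
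\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:center}]
By Lemma~\ref{l:approx}, the bounds in Lemma~\ref{l:key}(c) hold for graphs. So $\sigma^2\le C\mu$. By Lemma~\ref{l:bin},
\[
\sigma^2\ge\E\Var(Z\mid\nu)=\tfrac14\E\nu=\tfrac12(\mu-1).
\]
Now let $\beta\to\infty$. By Lemma~\ref{l:few}, $\mu\to\infty$, and so $\sigma\to\infty$.

For each graph in the sequence, choose a subcube system so that the differences in law (in total variation), mean and variance tend to zero. Apply Lemma~\ref{l:clt} along the subsequences on which $\sigma^2/\mu$ converges. It follows that $\phi(t)=\E e^{-\ii t(F-\mu)/\sigma}$ tends to $e^{-t^2/2}$.

Next we bound $\phi$. Let $|\tau|\le\pi$ and $s=c\tau^2$, with $c$ small. Then $\cos(\tau/2)\le(1+e^{-s})/2$. By Lemmas~\ref{l:bin} and~\ref{l:key}(c),
\[
|\E e^{\ii\tau Z}|\le\E\cos^\nu(\tau/2)\le\E\Bigl(\frac{1+e^{-s}}2\Bigr)^{\nu}=\E e^{-sZ}\le Ce^{-s\mu/2}.
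\]
Hence $|\phi(t)|\le Ce^{-ct^2}$ for $|t|\le\pi\sigma$.

For the Euler-genus distribution, Fourier inversion gives
\[
\sigma^{d+1}\Delta^da_k=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\bigl(\sigma(e^{-\ii t/\sigma}-1)\bigr)^d\phi(t)\,e^{-\ii tx_k}\,dt .
\]
By dominated convergence, the factor multiplying $e^{-\ii tx_k}$, extended by zero, tends in $L^1(\mathbb R)$ to $(-\ii t)^de^{-t^2/2}$. This proves the stated limit, uniformly in $k$.

Finally, a proportion $2^{-\beta}$ of the embeddings is orientable. So the two normalized distributions differ by $O(2^{-\beta})$. Since $\sigma\le\beta$, the same limit holds for the crosscap-number distribution.
\end{proof}

\section{The proof of Theorem \ref{t:tails}}\label{s:tails}

In this section, we show that a turning point of the distribution forces a long interval on which it is almost constant. The following lemma shows that such an interval cannot lie in a tail.

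\begin{lemma}\label{l:flat}
There is an absolute constant $L_0$ with the following property. Let $I$ be a set of $L\ge L_0$ consecutive integers with largest element $b$. Suppose that, in a subcube system, the numbers $\PP(F=y)$ for $y\in I$ are positive and differ by a factor of at most $5$. Then
\[
\ln\frac1{\PP(F\in I)}\le C\Bigl(1+\frac b{L^2}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $H$ be the left side, and let $Q_0=\PP(\,\cdot\mid F\in I)$. Then $H(Q_0)=H$. Put
\[
u(y)=\frac1L\max\{0,\operatorname{dist}(y,\mathbb Z\setminus I)-4\}.
\]
For $0\le N\le4$, we have $|u(y)-u(y-N)|\le4/L$, and $u(y-N)=0$ whenever $y\notin I$. For $0\le j\le n$, let $u_j=\E_{Q_0}[u(F)\mid\omega_1,\dots,\omega_j]$, with value $0$ if the condition has $Q_0$-probability zero. The hypothesis on $I$ gives $u_0\ge c$ when $L_0$ is large.

Let $Q$ have density $u(F)/u_0$ with respect to $Q_0$. On the first $j$ coordinates, its density is $u_j/u_0$. Define
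\[
\theta_j=\begin{cases}\E_Q[\omega_j\mid\omega_{<j}],&\text{if }u_l\ge u_0/2\text{ for all }l<j,\\0,&\text{otherwise},\end{cases}
\]
and put $J=\E_Q|\theta|^2$. Then $\E_{Q_0}|\theta|^2\le2J$.

The variable $u(F-N_j)$ vanishes unless $F\in I$, and it does not depend on $\omega_j$. Hence $\E_{Q_0}[u(F-N_j)\theta_j\omega_j]=0$. By Lemma~\ref{l:key}(b),
\[
J=\E_Q\sum_j\theta_j\omega_j
=\frac1{u_0}\E_{Q_0}\sum_j\bigl(u(F)-u(F-N_j)\bigr)\theta_j\omega_j
\le\frac CL\bigl((H+b)J\bigr)^{1/2}.
\]
Thus $J\le C(H+b)/L^2$.

For a lower bound on $J$, let $\mathcal E$ be the event that $u_j\ge u_0/2$ for all $j\le n$. At the first index where this fails, the density of $Q$ with respect to $Q_0$ is less than $1/2$. So $Q(\mathcal E)\ge1/2$. On $\mathcal E$ we have $F\in I$.

Let $Q'$ be the law under which each $\omega_j$ has conditional mean $\theta_j$ given $\omega_{<j}$. It agrees with $Q$ up to and including the first failure. Hence $Q'(F\in I)\ge1/2$, and $H(Q')\le J$ by \eqref{e:chain}. Apply \eqref{e:ent} to $Q'$ and the function $H\one_{F\in I}$. This gives
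\[
H/2\le J+\ln2\le C(H+b)/L^2+\ln2 .
\]
For large $L_0$, the term $CH/L^2$ is at most $H/4$. The lemma follows.
\end{proof}

By Lemma~\ref{l:approx}, the conclusion of Lemma~\ref{l:flat} holds for the number of faces of a graph whenever the probabilities on $I$ are positive and differ by a factor of at most $4$.

\begin{proof}[\bf Proof of Theorem \ref{t:tails}]
Put $p(z)=\PP(Z=z)$. For the Euler-genus distribution, let $q=p$. For the crosscap-number distribution, let $q(z)$ be the probability that $Z=z$ and the embedding is nonorientable. In both cases, $a_k$ is proportional to $q(\beta-k)$.

By Lemma~\ref{l:bin}, an orientable embedding with $Z=z+1$ is the only orientable member of its class, and that class has $z+1$ members with $Z=z$. Thus, in both cases,
\begin{equation}\label{e:q}
\PP(Z=z,\ \nu>z)\le q(z)\le p(z),\qquad p(z+1)\le q(z+1)+\frac{q(z)}{z+1}.
\end{equation}
Put $Y=\nu-Z$. Comparing binomial coefficients within each class gives
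\begin{align}
p(z+h)&=\E\Bigl[\one_{Z=z}\prod_{i=0}^{h-1}\frac{(Y-i)_+}{z+1+i}\Bigr]&&(h\ge1),\label{e:up}\\
p(z-h)&\ge\E\Bigl[\one_{Z=z}\prod_{i=1}^{h}\frac{z+1-i}{Y+i}\Bigr]&&(0\le h\le z).\label{e:down}
\end{align}
Both products are convex functions of $Y\ge0$.

Fix a large absolute constant $z_0$, and let $\beta$ be large. We have $p(0)>0$ by Lemma~\ref{l:bin}. Lemma~\ref{l:few} with $K=4$ gives $p(z+1)\ge3p(z)>0$ for $0\le z\le z_0$. By \eqref{e:q}, $q(z+1)>q(z)$ in this range.

Let $z_-$ be the least $z\ge0$ with $q(z+1)\le q(z)$, and let $z_+$ be the largest $z$ with $q(z+1)>q(z)$. Both are at least $z_0$. The sequence $q$ increases up to $z_-$ and is nonincreasing from $z_++1$ on. So it suffices to prove that $|z_\pm-\mu|\le C\sigma$.

Let $z$ be one of $z_\pm$, and put $L=\lfloor\sqrt z/2\rfloor$. By the choice of $z_0$, we have $L\ge L_0$.

\medskip
\noindent\textbf{Case 1. $z=z_+$.}

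For $y\ge z+1$, the definition of $z_+$ and \eqref{e:q} give
\[
p(y)\le q(y)+q(y-1)\le2q(z+1)\le2p(z+1).
\]
Let $A$ be the event $\{Z=z,\ Y>0\}$. Then $p(z+1)\ge q(z+1)>q(z)\ge\PP(A)$. By \eqref{e:up} with $h=1$, we have $\PP(A)>0$ and $\E[Y\mid A]\ge z+1$. Apply Jensen's inequality on $A$ to \eqref{e:up}. For $1\le h\le L$, we get
\[
p(z+h)\ge p(z+1)\prod_{i=1}^{h-1}\frac{z+1-i}{z+1+i}
\ge p(z+1)\Bigl(1-\frac{h^2}z\Bigr)\ge\frac{p(z+1)}2 .
\]

\medskip
\noindent\textbf{Case 2. $z=z_-$.}

Here $p(z)\ge q(z)>0$. For $1\le y\le z$, we have
\[
p(y)\le q(y)+q(y-1)\le2q(z)\le2p(z).
\]
By \eqref{e:q}, $p(z+1)\le p(z)(z+2)/(z+1)$. So \eqref{e:up} gives $\E[Y\mid Z=z]\le z+2$. Apply Jensen's inequality to \eqref{e:down}. For $0\le h<L$, we get
\[
p(z-h)\ge p(z)\prod_{i=1}^h\frac{z+1-i}{z+2+i}
\ge p(z)\Bigl(1-\frac{h^2+2h}z\Bigr)\ge\frac{p(z)}2 .
\]

\medskip
In both cases, there is a set $I$ of $L$ consecutive integers, all within $\sqrt z$ of $z$, on which the numbers $\PP(F=y)$ are positive and differ by a factor of at most $4$. Its largest element is at most $2z\le CL^2$. By Lemma~\ref{l:flat}, $\PP(F\in I)\ge c$. Chebyshev's inequality now gives
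\[
|z-\mu|\le C\sigma+\sqrt z .
\]
Since $c\mu\le\sigma^2\le C\mu$, this implies $z\le C\mu$, and then $|z-\mu|\le C\sigma$. Theorem~\ref{t:tails} follows, and with it Theorem~\ref{t:main}.
\end{proof}

\section{Conclusions}\label{s:con}

We finish with two consequences for signed graphs and a conjecture.

A subsequence of a unimodal sequence is unimodal. So Theorem~\ref{t:main} shows that both conjectures of Chen and Yang \cite{CY} hold for the sum over all signatures of any graph with $\beta\ge\beta_0$. It makes no assertion about unimodality for a single signature. For a single signature, Lemmas~\ref{l:approx}, \ref{l:key} and~\ref{l:clt} give the following statement, which includes orientable embeddings as the all-positive case.

\begin{corollary}
Let $F$ be the number of faces of a connected signed graph under a uniformly random rotation system. Then $\Var F\le C\,\E F$. The Euler-genus is asymptotically normal along every sequence of signed graphs for which $\E F\to\infty$ and $\Var F/\E F$ is bounded away from zero.
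\end{corollary}

Conjecture~\ref{c:uni} itself remains open. Lemmas~\ref{l:clt} and~\ref{l:flat} apply to orientable embeddings without change. What is missing is an orientable substitute for Lemmas~\ref{l:bin} and~\ref{l:few}. Their proofs change the number of faces by one, which parity forbids on orientable surfaces.

We have not computed $\beta_0$, and we expect that no restriction on $\beta$ is needed.

\begin{conjecture}
The Euler-genus distribution and the crosscap-number distribution of every graph are unimodal.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{AKN} M. Aizenman, H. Kesten and C. M. Newman, Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation, \emph{Comm. Math. Phys.} 111 (1987), 505--531.

\bibitem{ABS} R. Arratia, B. Bollob\'as and G. B. Sorkin, The interlace polynomial of a graph, \emph{J. Combin. Theory Ser. B} 92 (2004), 199--233.

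\bibitem{BGJ} B. Bollob\'as, G. Grimmett and S. Janson, The random-cluster model on the complete graph, \emph{Probab. Theory Related Fields} 104 (1996), 283--317.

\bibitem{CFGZ} Y. Chen, W. Fang, Z. Gao and J. Zhang, Asymptotic normality of embedding distributions of some families of graphs, arXiv:2507.15751.

\bibitem{CG} Y. Chen and J. L. Gross, An Euler-genus approach to the calculation of the crosscap-number polynomial, \emph{J. Graph Theory} 88 (2018), 80--100.

\bibitem{CY} Y. Chen and Y. Yang, Generalized Duke's theorem for signed graphs, arXiv:2609.27628.

\bibitem{CYw} Y. Chen and Y. Yang, On the asymptotic normality and unimodality of genus distributions of wheels, arXiv:2608.05584.

\bibitem{Duke} R. A. Duke, The genus, regional number, and Betti number of a graph, \emph{Canad. J. Math.} 18 (1966), 817--822.

\bibitem{GRT} J. L. Gross, D. P. Robbins and T. W. Tucker, Genus distributions for bouquets of circles, \emph{J. Combin. Theory Ser. B} 47 (1989), 292--306.

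\bibitem{Ledoux} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, American Mathematical Society, 2001.

\bibitem{Litt} J. E. Littlewood, On bounded bilinear forms in an infinite number of variables, \emph{Quart. J. Math.} 1 (1930), 164--174.

\bibitem{McL} D. L. McLeish, Dependent central limit theorems and invariance principles, \emph{Ann. Probab.} 2 (1974), 620--628.

\bibitem{Mohar89} B. Mohar, An obstruction to embedding graphs in surfaces, \emph{Discrete Math.} 78 (1989), 135--142.

\bibitem{Mohar} B. Mohar, Strong log-convexity of genus sequences, arXiv:2405.10854.

\bibitem{Siran} J. \v Sir\'a\v n, Duke's theorem does not extend to signed graph embeddings, \emph{Discrete Math.} 94 (1991), 233--238.

\bibitem{Stahl} S. Stahl, Generalized embedding schemes, \emph{J. Graph Theory} 2 (1978), 41--52.

\bibitem{ZPC} J. Zhang, X. Peng and Y. Chen, Limits for embedding distributions, \emph{Adv. in Appl. Math.} 127 (2021), 102175.

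\end{thebibliography}

\end{document}
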